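\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\fil}{fil}
\newcommand{\bfil}{\operatorname{\overline{fil}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{condR}{Condition R}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel--Eisenstein series and overconvergence]{Siegel--Eisenstein series, $p$-adic modular functions, and exact rates of overconvergence}
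\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p\ge5$. Kiming and Rustom gave lower bounds for the rate of overconvergence of the functions $V(E_\kappa)/E_\kappa$ attached to the Eisenstein family. We determine this rate exactly for the Siegel--Eisenstein family of every degree $g$, at every weight $\kappa\ne1$ of the identity component. For $g\ge2$ we assume a condition on Bernoulli numbers, which holds for all regular primes and is necessary when $g$ is odd. At integral weights the optimal uniform rate is $\frac{p-1}{p(p+1)}$ in every degree. Individual rates do depend on the degree: for Coleman's function of weight $(1,0)$ the rate falls from $\frac1{p+1}$ in degree $1$ to $\frac{p+1}{p(p+3)}$ in all degrees $g\ge p-3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p\ge5$ is a prime and $v$ is the $p$-adic valuation with $v(p)=1$. We write $W$ for the Witt vectors of $\overline\F_p$, $\OO$ for the ring of integers of a finite extension of $W[1/p]$, and $\varpi$ for a uniformizer of $\OO$.

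Coleman's construction of $p$-adic families \cite{Col} moves between weights by means of the Eisenstein family, and Coleman and Mazur asked for explicit regions on which the resulting modular functions converge \cite[p.\ 43]{CM}. We study this question for the Frobenius quotient of the Eisenstein family on Siegel modular varieties of any degree, the modular curve being the case of degree $1$.

By a \emph{weight} we mean a continuous character $\kappa\ne1$ of $\Z_p^\times$ with values in $\OO^\times$ that is trivial on the roots of unity. Put $w=\kappa(1+p)-1$. If $v(w)\ge1$ then $1+w=(1+p)^k$ for a unique $k\in\OO$, and we write $\kappa=(k,0)$. Let
$$
E^{(g)}_\kappa=1+\sum_{T\ne0}a_\kappa(T)q^T
$$
be the $p$-adic Siegel--Eisenstein series of degree $g$, tame level $1$ and weight $\kappa$; see \cite{Kaw} and section \ref{ss:fourier}. For $g=1$ this is the usual Eisenstein family $E^*_\kappa$. Our subject is the function
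$$
\EE^{(g)}_\kappa:=\frac{V(E^{(g)}_\kappa)}{E^{(g)}_\kappa},\qquad V(q^T)=q^{pT}.
$$

As in \cite{KR}, overconvergence is measured integrally. The ring $M_0^{(g)}(\OO,\ge\rho)$ consists of the $p$-adic modular functions that are locally of the form $\sum b_i/A^i$, where $A$ lifts the Hasse invariant and $v(b_i)\ge\rho i$ (Definition \ref{def:oc}). The \emph{rate} $\rho_g(\kappa)$ is the largest $\rho$ for which this ring contains $\EE^{(g)}_\kappa$. The starting point is the following result in degree $1$.

\begin{theorem}[Kiming--Rustom, {\cite[Theorem A]{KR}}]
For $k\in\N$ the function $\EE^{(1)}_{(k,0)}$ lies in $\frac1pM^{(1)}_0(\OO,\ge\frac1{p+1})$ and in $M^{(1)}_0(\OO,\ge\frac23\cdot\frac1{p+1})$.
\end{theorem}

In the sequel \cite{KR2} the factor $\frac23$ is raised to $\frac{2+v(k)}{3+v(k)}$ for $k$ divisible by $p-1$. Advocaat, Kiming and Wiese \cite{AKW} treat all weights and prove $\rho_1(\kappa)\ge c_p\min\{1,v(w)\}$ with $c_p=\frac23\big(1-\frac p{(p-1)^2}\big)\frac1{p+1}$. On the basis of computations, Advocaat \cite{Adv} conjectured that $c_p$ can be replaced by $\frac{p-1}{p(p+1)}$. We know of no explicit rate in the literature for $g\ge2$.

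In higher degree, Bernoulli numbers enter the denominators of the Fourier coefficients, and Eisenstein series need not be congruent to $1$ modulo an irregular prime (cf.\ \cite[\S6.4]{BK}). We therefore impose the following condition on $(p,g)$.

\begin{condR}
The Bernoulli number $B_{p-1-2j}$ is a $p$-adic unit for $1\le j\le\min\{\frac g2,\frac{p-3}2\}$.
\end{condR}

The condition is empty for $g=1$, and it holds for all $g$ if $p$ is regular. Our first theorem gives bounds that do not depend on the degree.

\begin{thmx}\label{thm:A}
Let $g\ge1$ and assume Condition R. For every weight $\kappa$,
$$
\EE^{(g)}_\kappa\in M_0^{(g)}\left(\OO,\ge\frac{p-1}{p(p+1)}\min\{1,v(w)\}\right).
$$
If $\kappa=(k,0)$ with $k\in\Z_p$, then also $\EE^{(g)}_\kappa\in\frac1pM_0^{(g)}\big(\OO,\ge\frac1{p+1}\big)$.
\end{thmx}

To give the exact rate we need two invariants. For $k\in\OO$ put
$$
\gamma(k):=\max\left\{0,\ \sup_{c\ge1}\frac1c\left(1-v\binom{k}{c(p-1)}\right)\right\}.
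$$
We have $0\le\gamma(k)\le1$ by Lemma \ref{lem:binom}. If $k\in\Z_p$, then $\gamma(k)=1/c$ for the least $c\ge1$ with $p\nmid\binom k{c(p-1)}$, and $\gamma(k)=0$ if there is no such $c$. Put also
$$
I_g:=\begin{cases}\lfloor (g+1)/2\rfloor&\text{if }g\le p-4,\\ (p-1)/2&\text{if }g\ge p-3.\end{cases}
$$

\begin{thmx}\label{thm:B}
Let $g\ge1$, assume Condition R, and let $\kappa$ be a weight.
\begin{enumerate}[(i)]
\item If $v(w)<1$, then $\rho_g(\kappa)=\frac{p-1}{p(p+1)}v(w)$.
\item If $\kappa=(k,0)$ and $k$ is congruent modulo $\varpi$ to none of $1,\dots,I_g-1$, then
$$
\rho_g(\kappa)=\frac{p-\gamma(k)}{p(p+1)}.
$$
\item If $\kappa=(k,0)$ and $k$ is congruent modulo $\varpi$ to one of $1,\dots,I_g-1$, then
$$
\rho_g(\kappa)=\min\left\{\frac{p-\gamma(k)}{p(p+1)},\ \frac{p-I_g}{p(p+1-I_g)}\right\}.
$$
\end{enumerate}
\end{thmx}

In particular, the first constant of Theorem \ref{thm:A} is attained in every degree, for instance at all integers $k\equiv-1\pmod p$. Let $\delta_p(k)$ be the sum of the base $p$ digits of $k\in\N$. By Lucas' theorem, $\gamma(k)=0$ if and only if $\delta_p(k)<p-1$. Theorem \ref{thm:B} therefore gives:

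\begin{corx}\label{cor:C}
Assume Condition R and let $k\in\N$. Then $\EE^{(g)}_{(k,0)}\in M^{(g)}_0(\OO,\ge\frac1{p+1})$ if and only if $\delta_p(k)<p-1$ and $k\not\equiv1,\dots,I_g-1\pmod p$.
\end{corx}

For $g=1$, the ``if'' part was proved in \cite{KR} under a hypothesis that was verified there for $p\le97$.

The proofs go as follows. In degree $g$ the operator $U$ is a trace divided by $p^{g(g+1)/2}$, and we avoid it altogether. Instead we test overconvergence on the values of Fourier--Jacobi coefficients at torsion points (section \ref{sec:prelim}). For the Eisenstein family, each such value is the image under the \emph{elliptic} $U$ operator of a form which, up to a bounded term, has a pole of order at most $I_g$ at the supersingular points (section \ref{sec:siegel}). The effect of $VU$ on such a pole can be computed from the multiplier equation of $\eta^2$ (section \ref{sec:U}). The theorems are deduced in section \ref{sec:proofs}. Section \ref{sec:examples} contains examples and shows that Condition R is necessary when $g$ is odd.

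Several ingredients are borrowed. Comparing the Eisenstein series modulo $p^2$ with a power of a lift of the Hasse invariant is the method of \cite{KR}, though we use a different lift. Lemma \ref{lem:fil} is a characteristic $0$ form of Serre's bound for the filtration of $Uf$ \cite[\S2]{Ser}. Restriction to torsion points was used for Siegel forms modulo $p$ in \cite{RW}. The idea of passing from the centre of weight space to its boundary through the coefficients of a power series in $w$ comes from \cite{BuK} and \cite{AKW}.

\section{Preliminaries on overconvergent Siegel modular functions}\label{sec:prelim}

\subsection{Definitions}
Let $X$ be a smooth projective toroidal compactification over $W$ of the moduli scheme of principally polarized abelian varieties of dimension $g$ with symplectic level $3$ structure \cite[Ch.\ IV]{FC}. Its special fibre is irreducible. A \emph{$p$-adic modular function} of degree $g$ over $\OO$ is an $\Sp_{2g}(\Z/3)$-invariant function on the ordinary locus of the formal completion of $X_\OO$. By the $q$-expansion principle, these functions form a saturated submodule of the formal Fourier series over $\OO$ that is closed under uniform convergence.

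\begin{lem}\label{lem:interp}
Let $\mathcal N$ be a closed saturated module of formal Fourier series over $W$. Let $f_0,f_1,\dots$ be series over $W$ with $\sum f_jx^j\in\mathcal N$ for all non-zero $x\in p\Z_p$. Then all $f_j\in\mathcal N$.
\end{lem}

\begin{proof}
Letting $x\to0$ gives $f_0\in\mathcal N$. Subtract $f_0$, divide by $x$, and repeat.
\end{proof}

Let $0<\rho\le1$, and let $R$ be a $\varpi$-adically complete $\OO$-algebra in which $\varpi,A$ is a regular sequence. We write $R^{\ge\rho}$ for the ring of sums $\sum_{i\ge0}b_i/A^i$ in the completion of $R[1/A]$, with $b_i\in R$ and $v(b_i)\ge\rho i$. As $\rho\le1$, this ring does not change if $A$ is multiplied by a unit or altered modulo $p$.

\begin{dfn}\label{def:oc}
A $p$-adic modular function lies in $M_0^{(g)}(\OO,\ge\rho)$ if it lies in $R^{\ge\rho}$ for every affine open $\operatorname{Spf}R$ of the formal completion of $X_\OO$ on which the Hodge line bundle is trivial. Here $A\in R$ is a lift of the Hasse invariant.
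\end{dfn}

\begin{lem}\label{lem:crit}
Let $f$ be in the completion of $R[1/A]$.
\begin{enumerate}[(i)]
\item Put $j_m=\lfloor mv(\varpi)/\rho\rfloor$. Then $f\in R^{\ge\rho}$ if and only if $A^{j_m}f$ vanishes in $R[1/A]/(R+\varpi^{m+1}R[1/A])$ for all $m\ge0$.
\item Let $R\to R'$ be a homomorphism of such algebras for which the map $R/(\varpi,A)\to R'/(\varpi,A)$ is injective. Then $f\in R^{\ge\rho}$ if and only if the image of $f$ is in $R'^{\ge\rho}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Necessity is clear. Conversely, write $f\equiv c_m/A^{j_m}\pmod{\varpi^{m+1}}$ with $c_m\in R$. Then $c_m/A^{j_m}-c_{m-1}/A^{j_{m-1}}\in\varpi^mA^{-j_m}R$, and summing these differences gives the required expansion. (ii) The quotient in (i) is a union of successive extensions of copies of $R/(\varpi,A)$, so it injects into the corresponding quotient for $R'$.
\end{proof}

For $g=1$, part (i) identifies our definition with the one given in \cite{KR} by Katz expansions.

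\subsection{Degree one and the multiplier equation}\label{ss:deg1}
Let $N$ be a multiple of $24$ prime to $p$; we enlarge it whenever necessary. Let $\FF\subset W((q^{1/N}))$ be the affine ring of the connected modular curve $Y(N)$ over $W$, and let $\RR$ be the $p$-adically completed ring of its ordinary locus. The operators $U(\sum a_lq^l)=\sum a_{pl}q^l$ and $V(\sum a_lq^l)=\sum a_lq^{pl}$, where $l\in\Z_{(p)}$, preserve $\RR$ and satisfy $U(fV(f'))=U(f)f'$. Geometrically, $V$ is pull-back along the canonical lift of Frobenius and $pU$ is the trace along it \cite[Ch.\ 3]{Katz}. With $\eta$ the Dedekind function, put
$$
\lambda^{1/2}:=\frac\eta{V(\eta)},\qquad H:=\frac{\eta^{2p}}{V(\eta)^2}=\eta^{2(p-1)}\lambda\equiv1\pmod p.
$$
The next lemma is a form of Klein's multiplier equation.

\begin{lem}\label{lem:mult}
There are $\epsilon=\pm1$ and $u,c_2,\dots,c_p\in\FF$, with $u\equiv E_{p-1}/\eta^{2(p-1)}$ modulo $p$, such that
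\begin{align}
u&=\lambda+(\epsilon p/\lambda)^p+p\sum_{j=2}^pc_j(\epsilon p/\lambda)^{j-1},\label{eq:u}\\
V(u)&=\lambda^p+\epsilon p/\lambda+p\sum_{j=2}^pV(c_j)\lambda^{j-1}.\label{eq:Vu}
\end{align}
\end{lem}

\begin{proof}
For $a\in\F_p$ let $\sigma_a$ be the substitution $q^l\mapsto\zeta_p^{al}q^l$, so that $pVU=\sum_a\sigma_a$. The form $\eta^2$ has weight $1$ on $\Gamma(12)$, and the diamond operator at $p$ multiplies it by a sign $\epsilon$. Let $\Psi(Y)$ be the monic polynomial with the $p+1$ roots $\epsilon pV(\eta^2)/\eta^2$ and $V^{-1}(\sigma_a\eta^2)/\eta^2$. The $j$th power sum of these roots is $pT_p(\eta^{2j})/\eta^{2j}$. Hence the coefficients of $\Psi$ are modular functions of level $12$, holomorphic on the upper half plane. Their $q$-expansions are integral, so they lie in $\FF$.

Modulo $p$ we have $\Psi\equiv Y(Y^p-\eta^{2-2p})$. The identity $\prod_a\sigma_a\eta=V(\eta)^{p+1}/V^2(\eta)$ shows that $\Psi(0)=\epsilon p$. So
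$$
\Psi(Y)=Y^{p+1}+p\sum_{j=2}^pc_jY^j-uY+\epsilon p
$$
with $u$ and $c_j$ as stated. The two formulas say that $\Psi(\epsilon p/\lambda)=0$ and $V(\Psi)(\lambda)=0$.
\end{proof}

The Hasse invariant has simple zeros, so the completed local ring at each supersingular point is $W[[u]]$. Successive approximation in \eqref{eq:u} and \eqref{eq:Vu} shows that $\lambda\in\RR^\times$ and that, at each supersingular point,
\begin{equation}\label{eq:local}
u\in\lambda+pW[[\lambda,p/\lambda]],\qquad V(u)\in\lambda^p+\epsilon p/\lambda+pW[[\lambda,p/\lambda]].
\end{equation}
Every $F\in\RR\otimes\OO$ thus has an expansion $\sum_{j\in\Z}b_j\lambda^j$ at each supersingular point. For $0\le h\le1$ put
$$
v_h(F):=\inf\,(v(b_j)+jh),
$$
the infimum being over all $j$ and all supersingular points. This is a concave function of $h$, and by \eqref{eq:local} it is unchanged if we expand in $u$ instead. If $h$ is rational and the expansions converge on the circles $v(\lambda)=h$, then $v_h(F)$ is the least valuation of $F$ on these circles. We also get from \eqref{eq:local} that $v_h(VF)\ge0$ for $F\in\FF$, and that $v_h(VF)\ge v_{ph}(F)$ for all $F$ if $h<\frac1{p+1}$.

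\subsection{A Fourier--Jacobi criterion}
Let $F=\sum a(T)q^T$ be a formal Fourier series of degree $g$. Write $T=\left(\begin{smallmatrix}l&{}^tr/2\\ r/2&M\end{smallmatrix}\right)$ with $M$ of size $g-1$. For $\alpha,\beta\in\Z_{(p)}^{g-1}$ put
$$
F_{M,\alpha,\beta}:=\sum_{l,r}a(T)\,\ee(r\cdot\beta)\,q^{l+r\cdot\alpha+{}^t\alpha M\alpha},
$$
where $\ee(x)=\exp(2\pi ix)$ is viewed in $W$. For fixed $\alpha,\beta$, the map $F\mapsto\sum_MF_{M,\alpha,\beta}\mathbf q^M$ is a ring homomorphism. We have $(VF)_{pM,\alpha,\beta}=V(F_{M,\alpha,p\beta})$, and $(VF)_{M,\alpha,\beta}=0$ if $p\nmid M$.

\begin{prop}\label{prop:FJ}
Let $F$ be a $p$-adic modular function of degree $g$. Then each $F_{M,\alpha,\beta}$ lies in $\RR\otimes\OO$ for suitable $N$. We have $F\in M_0^{(g)}(\OO,\ge\rho)$ if and only if $v_\rho(F_{M,\alpha,\beta})\ge0$ for all $M,\alpha,\beta$.
\end{prop}

\begin{proof}
For $g=1$ this follows from Lemma \ref{lem:crit}, so let $g\ge2$. We use the following description of the boundary \cite[Ch.\ IV, V]{FC}. There is a stratum $Z\subset X$ which, up to an isogeny of degree prime to $p$, is the $(g-1)$st power of the universal elliptic curve over a modular curve of level prime to $p$. The completion of $X$ along $Z$ is locally a power series ring over the functions on $Z$, and on it the Hasse invariant is that of the elliptic curve. The expansion of $F$ in this ring is the Fourier--Jacobi expansion. Its coefficient $F_M$ is a section, over the ordinary part of $Z$, of the line bundle $\mathcal L_M$ of Jacobi forms of weight $0$ and index $M$.

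Along the torsion section $\alpha\tau+\beta$, a prime-to-$p$ power of $\mathcal L_M$ is canonically trivial by the theorem of the cube. For suitable $N$, a root of this trivialization generates $\mathcal L_M$ along the section over $Y(N)$. With respect to it the value of $F_M$ is $F_{M,\alpha,\beta}$ (cf.\ \cite[Theorem 1.3]{EZ}). This gives the first statement.

For the second we apply Lemma \ref{lem:crit} three times. First, the Hasse divisor has no embedded components, so Definition \ref{def:oc} need only be checked on one affine open set meeting each of its components. No component lies in the boundary, since the boundary divisors are generically ordinary. Moreover $\Sp_{2g}(\Z/3)$ permutes the components transitively, because non-supersingular Newton strata of $\mathcal A_g$ are irreducible \cite{CO}. So it suffices to check one small neighbourhood $\operatorname{Spf}R$ of any supersingular point of $Z$, and we may assume that $R/(\varpi,A)$ is a domain.

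Secondly, this domain injects into its completion along $Z$. Since the criterion of Lemma \ref{lem:crit}(i) can be tested coefficientwise, the condition on $F$ is equivalent to the same condition on all the $F_M$, locally on $Z$.

Thirdly, the supersingular fibres of $Z$ are reduced, and their torsion points of order prime to $p$ are dense. Each of these points lifts to a torsion section over $W[[u]]$. Lemma \ref{lem:crit}(ii), applied to evaluation at all these sections, completes the proof.
\end{proof}

\section{The $U$ operator in degree one}\label{sec:U}

\subsection{Filtrations}
Let $B=W\langle n\rangle$ be the $p$-adic completion of the polynomial ring in a variable $n$, with its Gauss valuation, and let $\RR_B=\RR\widehat\otimes B$. The series $H^n$ has coefficients in $B$. For $j\in\Z$ put
$$
S_j:=\eta^{-j}H^n\big(\RR_B\oplus\lambda^{1/2}\RR_B\big).
$$
One should think of $S_j$ as the forms of weight $(p-1)n-j/2$. The sum is direct, also modulo $p$, because $\lambda$ has simple zeros modulo $p$. We say that the elements of the two summands have \emph{parity} $0$ and $1$. We extend $v_h$ by allowing half-integral exponents.

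\begin{dfn}
For $f=\eta^{-j}H^nF\in S_j$ we write $\fil f\le d$ if
$$
v_h(F)\ge-h\,\frac{d+j/2}{p-1}\qquad\text{for }0\le h\le\tfrac12 .
$$
\end{dfn}

By a \emph{unary theta series} we mean a series $\theta=\sum_{y\in a+b\Z}q^{cy^2}$ with $a\in\Z_{(p)}$ and positive $b,c\in\Z_{(p)}^\times$. Then $\theta/\eta\in\FF$ for suitable $N$, and $U^2\theta$ is again a unary theta series.

\begin{lem}\label{lem:fil}
Let $f\in S_j$, and let $\theta$ be a unary theta series.
\begin{enumerate}[(i)]
\item The operator $U$ preserves $S_j$ and changes parity by $j$. If $\fil f\le d$, then $\fil Uf\le(d+p^2-1)/p$. This bound is at most $d$ when $d\ge p+1$.
\item Multiplication by $\theta$ and by $V(\theta)$ maps $S_j$ to $S_{j-1}$, changing parity by $0$ and $1$ respectively. If $\fil f\le d$, then $\fil\theta f\le d+\frac12$ and $\fil V(\theta)f\le d+\frac p2$.
\item If $U^tf=f$ for some $t\ge1$, then $\fil f\le p+1$.
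\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $0\le h\le\frac12$, and write $V(u)=\varphi(\lambda)$ at a supersingular point. Traces preserve residues. So for $i\in\frac12\Z$ the coefficient of $u^i$ in $UF$, at the image of that point, is $\frac1p\operatorname{Res}(F\varphi^{-i-1}\varphi'\,d\lambda)$. By \eqref{eq:local} we have $v_{h/p}(\varphi^{-i-1})=-(i+1)h$ and $v_{h/p}(\lambda\varphi'/p)\ge-h/p$. Hence
\begin{equation}\label{eq:U}
v_h(UF)\ge v_{h/p}(F)-\tfrac{p+1}p\,h.
\end{equation}
Next, $V(H)/H=V(\lambda)/\lambda^p=(\varphi/\lambda^p)V(\lambda/u)$, so \eqref{eq:local} gives
$$
v_{h/p}(V(H)/H-1)\ge1-\tfrac{p+1}p\,h\ge\tfrac{p-1}{2p}>\tfrac1{p-1}.
$$
The binomial series then shows that
\begin{equation}\label{eq:twist}
v_{h/p}\big((H/V(H))^n\big)\ge0.
\end{equation}
Now (i) follows from Coleman's identity
$$
U(\eta^{-j}H^nF)=\eta^{-j}H^n\,U\big(\lambda^{-j/2}(H/V(H))^nF\big).
$$
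For the parity, note that $U$ preserves $\lambda^{1/2}\RR_B$, since $V(\lambda^{1/2})\in\lambda^{1/2}\RR^\times$.

(ii) Write $\theta=\eta\cdot(\theta/\eta)$ and $V(\theta)=\eta\lambda^{-1/2}V(\theta/\eta)$.

(iii) For each $m$, choose $f'\equiv f\pmod{p^m}$ of finite filtration. Then $U^{it}f'\equiv f\pmod{p^m}$ for all $i$. Given $d>p+1$, part (i) shows that $\fil U^{it}f'\le d$ for large $i$. Let $m\to\infty$ and $d\to p+1$ in the resulting bound for each Laurent coefficient.
\end{proof}

We also need the filtration modulo $p$. For $f=\eta^{-j}H^nF$ put $\bfil f:=(p-1)i-j/2$, where $i\in\frac12\Z$ is the largest pole order of $F\bmod p$ at a supersingular point. Then $\bfil f\le d$ if and only if $f$ is congruent modulo $p$ to a form with $\fil\le d$. So parts (i) and (ii) of the lemma hold for $\bfil$ as well. Since $\eta^{2(p-1)}\equiv\lambda^{-1}$, this is Serre's filtration with poles at the cusps allowed, and it obeys the usual rules
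\begin{equation}\label{eq:serre}
\bfil Vf=p\bfil f,\qquad\bfil\partial f\le\bfil f+p+1\qquad(\partial=q\,d/dq).
\end{equation}
Indeed, $Vf\equiv\eta^{-j}\lambda^{j/2}V(F)$ gives the first rule. The second holds because $\eta^{-4}\partial$ is a derivation of $\FF$ and $24\,\partial\eta/\eta\equiv E_{p+1}$.

\subsection{Binomial coefficients}

\begin{lem}\label{lem:binom}
Let $k\in\OO$. Then $\gamma(k)\le1$. If $\gamma(k)>0$, the supremum defining it is attained, and if $\gamma(k)=0$, then $k\in\Z_p$. For $x\in\Z_p^\times k+\Z$ and $m\ge1$,
$$
v\binom xm\ge-\gamma(k)\left\lfloor\frac{m-1}{p-1}\right\rfloor.
$$
\end{lem}

\begin{proof}
All this is clear for $k\in\Z_p$. Otherwise $d=\max_{i\in\Z}v(x-i)$ is finite and independent of $x$; let it be attained at $i_0$. Put $\varepsilon_l=\min\{1,\max\{0,l-d\}\}$ for $l\ge1$. Then $v(x-i)$ is the sum of $1-\varepsilon_l$ over those $l$ for which $i\equiv i_0\pmod{p^l}$. Hence
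\begin{equation}\label{eq:legendre}
v\binom xm\ge-\sum_{l\ge1}\varepsilon_l\lfloor m/p^l\rfloor,
\end{equation}
with equality if $v(m)\ge d$.

For $b\ge0$, the integer $p^b\sum_{l>b}\lfloor m/p^l\rfloor$ is less than $m/(p-1)$. Therefore
$$
\sum_{l>b}\lfloor m/p^l\rfloor\le\left\lfloor\frac{m-1}{p-1}\right\rfloor(p-1)\sum_{l>b}p^{-l}.
$$
As $\varepsilon_l$ is non-decreasing, the sum in \eqref{eq:legendre} is a non-negative combination of these tails. We obtain the asserted inequality with $\gamma':=(p-1)\sum\varepsilon_lp^{-l}\in(0,1]$ in place of $\gamma(k)$.

It follows that the $c$th term in the definition of $\gamma(k)$ is at most $\gamma'+(1-\gamma')/c$. For $c=p^b$ with $b\ge d$, equality in \eqref{eq:legendre} shows that this term equals $\gamma'$. Thus $\gamma'\le\gamma(k)\le1$, and the supremum is attained.
\end{proof}

Consequently, on the disc $(p-1)v(z)>\gamma(k)$ the series $(1+z)^x$ converges, and $v((1+z)^x-1)\ge v(z)$.

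\subsection{A formula for $VU$}\label{ss:VU}
In this subsection $k\in\OO$ is fixed and $n=k/(p-1)$. We write $O(b)$ for a quantity of valuation at least $v(b)$, and $[a]$ for the Teichm\"uller lift of $a\in\F_p$.

Let $0<h<\frac1{p+1}$ be rational. Consider a point $x$ of a supersingular annulus at which $\lambda=\lambda(x)$ has valuation $h$. Define $y,\xi,z$ by
\begin{equation}\label{eq:xi}
y=\frac{\epsilon p}{\lambda^{p+1}}=(\xi-\xi^p)^{p-1},\qquad v(\xi)>0,\qquad z=\xi^p,
\end{equation}
with any choice of $\xi$. Then $(p-1)v(\xi)=1-(p+1)h$, and so
$$
(p-1)v(z)>\gamma(k)\iff h<\rho(k):=\frac{p-\gamma(k)}{p(p+1)}.
$$
By \eqref{eq:local}, Frobenius is \'etale of degree $p$ on the circle through $x$. The functions $V(u)$ and $V(c_j)$ are constant on its fibres. Put $\psi(Y)=\epsilon Y^{-1}+\sum_{j=2}^pV(c_j)(x)Y^{j-1}$.

\begin{lem}\label{lem:fibre}
The points of the fibre through $x$ can be labelled $x_a$, $a\in\F_p$, in such a way that $t_a:=\lambda(x_a)/\lambda$ satisfies
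$$
t_a^p=(1+[a]z)^{p-1}+O(p\xi),\qquad\psi(\lambda t_a)=\psi(\lambda)+\frac{b\,[a]}{1+[a]z}+O(\lambda^p).
$$
Here $b$ is independent of $a$, and $v(b)=v(\xi/\lambda)$.
\end{lem}

\begin{proof}
Put $x_0=x$. By \eqref{eq:Vu}, the ratio $t$ belonging to any other point of the fibre satisfies
\begin{equation}\label{eq:t}
\lambda^pt^p+p\psi(\lambda t)=\lambda^p+p\psi(\lambda).
\end{equation}
Multiply by $t/(\lambda^p(t-1))$, and use $(t^p-1)/(t-1)\equiv(t-1)^{p-1}\pmod p$ and $p=\epsilon y\lambda^{p+1}$. This gives
$$
t(t-1)^{p-1}=y(1+\lambda^2C(t))
$$
for a polynomial $C$ with integral coefficients. This equation of degree $p$ has exactly $p-1$ roots of valuation $0$, so these are the ratios in question.

After we substitute $t=1+\xi t'$ and divide by $\xi^{p-1}$, the equation reduces to the separable equation $t'^{\,p-1}=1$. For $a\ne0$ the element $\tilde t_a=(1+[a]z)/(1+[a]\xi)$ has $t'\equiv-a$, and by \eqref{eq:xi}
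$$
\tilde t_a(\tilde t_a-1)^{p-1}=y\,\frac{1+[a]z}{(1+[a]\xi)^p}=y(1+O(p\xi)).
$$
By Hensel's lemma the roots are $t_a=\tilde t_a+O(\xi\lambda^2)$. Since $(\xi\lambda^2)^p=O(\xi y\lambda^{2p})=O(p\xi)$, the first formula follows. It implies $t_a^p-1=[a](z^p-z)/(1+[a]z)+O(p)$. Inserting this in \eqref{eq:t} gives the second formula, with $b=\lambda^p(z-z^p)/p$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $G\in\RR\otimes\OO$ with $v_{1/(p+1)}(G)>-\infty$. Suppose that $h<\rho(k)$ or that $k\in\Z_p$. Then $VU(H^nG)/H^n$ converges on the circles $v(\lambda)=h$, and
$$
\frac{VU(H^nG)}{H^n}(x)=\frac1p\sum_a(t_a^p)^nG(x_a),\qquad(t_a^p)^n=(1+[a]z)^k+O(p\xi).
$$
\end{lem}

\begin{proof}
We have $pVU=\sum\sigma_a$ and $\sigma_a(H)/H=\sigma_a(\lambda)^p/\lambda^p\equiv1\pmod p$. So $pVU(H^nG)/H^n$ is the $p$-adically convergent sum $\sum_m\binom nmF_m$, where
$$
F_m=\sum_a\left(\frac{\sigma_a(\lambda)^p}{\lambda^p}-1\right)^m\sigma_a(G)=\sum_{j=0}^m(-1)^{m-j}\binom mj\lambda^{-pj}\,pVU(\lambda^{pj}G).
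$$
As $pU$ is the trace, $F_m(x)=\sum_a(t_a^p-1)^mG(x_a)$. By Lemmas \ref{lem:binom} and \ref{lem:fibre}, the sum over $m$ also converges uniformly on the circle. The two limits have the same Laurent coefficients, which proves the first formula. The second follows from the same two lemmas.
\end{proof}

For $j\ge0$ put $P_j(z)=\sum_a[a]^j(1+[a]z)^{k-j}$, with $0^0=1$. Then
\begin{equation}\label{eq:P0}
\frac{P_0(z)}p=1+\frac{p-1}p\sum_{c\ge1}\binom k{c(p-1)}z^{c(p-1)}.
\end{equation}
By the definition of $\gamma(k)$, every term on the right is integral when $h<\rho(k)$.

\begin{dfn}
A function $G\in\RR\otimes\OO$ has \emph{order at most $I$} if at each supersingular point $G=\sum_{i=1}^Ig_i\lambda^{-i}+G'$, where $G'$ has $v_{1/(p+1)}\ge0$. It has \emph{exact order $I$} if in addition $g_I$ is a unit at some supersingular point.
\end{dfn}

\begin{prop}\label{prop:pole}
Let $1\le I\le\frac{p-1}2$, let $G$ have order at most $I$, and put $\Phi=pk\,VU(H^nG)/H^n$. Let $0<h<\rho(k)$ be rational.
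\begin{enumerate}[(i)]
\item If $k\not\equiv1,\dots,I-1\pmod\varpi$, then $v_h(\Phi)\ge0$.
\item Otherwise $v_h(\Phi)\ge0$ for $h\le\frac{p-I}{p(p+1-I)}$. If $G$ has exact order $I$, then $v_h(\Phi)<0$ for all larger $h$.
\end{enumerate}
\end{prop}

\begin{proof}
The expression $\sum g_iY^{-i}$ is the sum of an integral polynomial in $Y$ and an integral polynomial in $\psi(Y)$. The latter has degree at most $I$, and its coefficient in degree $I$ is $\pm g_I$. By Lemma \ref{lem:fibre}, and since $\lambda^{p-I+1}=O(1)$,
$$
G(x_a)=\sum_{j=0}^IG_j\left(\frac{[a]}{1+[a]z}\right)^j+O(1),\qquad v(G_j)\ge jv(\xi)-Ih.
$$
The $G_j$ do not depend on $a$, and equality holds for $j=I$ if $g_I$ is a unit. Note that $Ih<\frac12$. Lemma \ref{lem:trace} and $P_0(z)=O(p)$ now give
$$
\Phi(x)=\sum_{j=1}^IkG_jP_j(z)+O(1).
$$

(i) The $j$th derivative of $P_0$ is $k(k-1)\cdots(k-j+1)P_j$, which here is a unit times $kP_j$. By \eqref{eq:P0}, each of its terms has valuation at least
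$$
1-c\gamma(k)+(c(p-1)-j)\frac{\gamma(k)}{p-1}\ge1-\frac j{p-1}\ge\frac12.
$$
As $v(G_j)>-\frac12$, we get $\Phi(x)=O(1)$.

(ii) Now $k$ is a unit. For $1\le j\le I$ we have
$$
P_j(z)=(p-1)z^{p-1-j}\sum_{c\ge1}\binom{k-j}{c(p-1)-j}z^{(c-1)(p-1)}.
$$
In this sum the terms with $c\ge2$ have positive valuation, by Lemma \ref{lem:binom}. The first term is integral. For $j=I$ it is a unit, since $k\not\equiv I,\dots,p-2$. Hence
$$
v(G_jP_j(z))\ge(p-j)(1-(p+1)h)-Ih,
$$
with equality for $j=I$ if $g_I$ is a unit. This bound decreases strictly with $j$, and for $j=I$ it equals $p-I-p(p+1-I)h$. Both claims follow.
\end{proof}

\section{Siegel--Eisenstein series and overconvergence}\label{sec:siegel}

We assume Condition R in this section and the next.

\subsection{Fourier coefficients}\label{ss:fourier}
Let $k>g+1$ be an even integer. The $T$th coefficient of the classical Eisenstein series $E_k^{(g)}$ with constant term $1$ depends only on the non-degenerate part of $T$. For $T$ positive definite of size $m\ge1$ it equals
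\begin{equation}\label{eq:coeff}
\frac{2^{\lfloor(m+1)/2\rfloor}\,L_T\prod_\ell F_\ell(T,\ell^{k-m-1})}{\zeta(1-k)\prod_{1\le j\le m/2}\zeta(1-2k+2j)}.
\end{equation}
Here $L_T=1$ for odd $m$. For even $m$ we have $L_T=L(1-k+\frac m2,\chi_T)$, where $\chi_T$ is the character of $\Q(\sqrt{(-1)^{m/2}\det T})$. The polynomial $F_\ell(T,Y)\in1+Y\Z[Y]$ depends only on the class of $T$ over $\Z_\ell$, and it is $1$ for almost all primes $\ell$. For odd $m$ it has degree $d=\operatorname{ord}_\ell(\frac12\det2T)$ and leading coefficient $\pm\ell^{d(m+1)/2}$. For these facts see \cite{Kat} and \cite[\S2]{Kaw}.

Now regard $w=(1+p)^k-1$ as a variable, and put $\Lambda=\Z_p[[w]]$ and $\m=(p,w)$. The family $E=\sum a(T)q^T$, whose specializations are the $E^{(g)}_\kappa$, is obtained from \eqref{eq:coeff} as follows. We omit $F_p$, replace $\ell^k$ by $\kappa(\ell)$, and replace the zeta and $L$-values by
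$$
L_p(1-2k+2j,\omega^{-2j}),\qquad L_p(1-k,1),\qquad L_p(1-k+\tfrac m2,\chi_T\omega^{-m/2}),
$$
where $\omega$ is the Teichm\"uller character. For these characters $\chi$, the function $L_p(s,\chi)$ is a power series over $\Z_p$ in $(1+p)^s-1$ if $\chi\ne1$. If $\chi=1$, it is a unit power series divided by $(1+p)^{1-s}-1$ \cite[\S7.2]{Was}.

The formula for $a(T)$ does not involve the class of $T$ over $\Z_p$. So $a(T)$ is defined for all positive semi-definite $T$ that are half-integral over $\Z[1/p]$, and
\begin{equation}\label{eq:inv}
a({}^tCTC)=a(T)\qquad\text{for }C\in\GL_g(\Z[1/p]).
\end{equation}

\begin{lem}\label{lem:coeff}
Let $1\le m\le g$, and let $T$ be positive definite of size $m$.
\begin{enumerate}[(i)]
\item We have $a(T)\in w\,\m^{\lfloor(m-1)/(p-1)\rfloor}$.
\item If $m=p-1$ and $v(\det T)$ is even, then $a(T)\in w\m$.
\item If $m=p-3$ and $-p\det T$ is a square in $\Q_p$, then $a(T)\in w\m$.
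\item If $m\le p-4$ is odd, there is a half-integral $T$ over $\Z$ with $p\nmid\det 2T$ and $a(T)\in w\Lambda^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse of $L_p(1-k,1)$ is $w$ times a unit. By Kummer's congruences and Condition R, the factors of the denominator with $(p-1)\nmid2j$ are units. Each of the other $\lfloor m/(p-1)\rfloor$ factors has its inverse in $\m$. The factor $L_T$ lies in $\Lambda$ unless $\chi_T=\omega^{m/2}$. In that case $(p-1)\mid m$, and the quotient of $L_T$ by the factor with $j=m/2$ is a unit. This proves (i). It also proves (ii), since $\chi_T=\omega^{(p-1)/2}$ forces $v(\det T)$ to be odd.

In (iii) we have $\chi_T\omega^{-m/2}=\chi'\omega$, where $\chi'$ is the character of $\Q(\sqrt{-p\det T})$. Modulo $\m$, therefore, $L_T\equiv L_p(0,\chi'\omega)=(1-\chi'(p))L(0,\chi')=0$.

For (iv), let $\ell$ be an odd prime that is a primitive root modulo $p$. There is a positive definite rational quadratic space of dimension $m$ and half-discriminant $\ell$ which is split at all primes other than $\ell$. (For $m\ge3$, choose the Hasse invariant at $\ell$ to satisfy the product formula.) A maximal lattice in it gives a $T$ with $\det2T=2\ell$. Modulo $\m$, the product of the local polynomials is $1\pm\ell^{-(m+1)/2}$. This is non-zero because $m+1<p-1$.
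\end{proof}

Let $k\in\Z_p$, and let $k_i\to\infty$ be multiples of $p-1$ that converge $p$-adically to $k$. The factors at $p$ that we removed are congruent to $1$ modulo $p^{k_i-g-1}$. Hence $E^{(g)}_{k_i}\to E^{(g)}_{(k,0)}$ uniformly. For large $i$ we thus have $E^{(g)}_{k_i}\equiv1\pmod p$, so this form is invertible on the ordinary locus, and $V(E^{(g)}_{k_i})/E^{(g)}_{k_i}$ is a $p$-adic modular function. By Lemma \ref{lem:interp},
\begin{equation}\label{eq:family}
V(E)/E=\sum_{i\ge0}\EE_iw^i,\qquad\EE_0=1,
\end{equation}
with $p$-adic modular functions $\EE_i$. In particular, every $\EE^{(g)}_\kappa$ is a $p$-adic modular function.

We embed $\Lambda$ in $B$ by putting $k=(p-1)n$. Then $w\in pkB^\times$ and $\m\subset pB$. Write $E^{(1)}$ for the family of degree $1$, and put $e^*:=E^{(1)}/H^n$.

\begin{lem}\label{lem:e}
We have $e^*\in\RR_B$, and $v_h(e^*-1)\ge1+\frac1{p+1}$ for $0\le h\le\frac1{p+1}$.
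\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:interp}. Put $f=\sum_{l\ge1}\sum_{d\mid l,\,p\nmid d}d^{-1}q^l$. The product formula for $\eta$ gives $\log H=-2pf$, and the residue of $L_p(s,1)$ at $s=1$ gives $E^{(1)}\equiv1+2pkf\pmod{p^2}$. Since $n\equiv-k\pmod p$, we get $e^*\equiv1\pmod{p^2}$.

As $UE^{(1)}=E^{(1)}$, Lemma \ref{lem:fil}(iii) gives $v_{1/2}(e^*)\ge-\frac{p+1}{2(p-1)}\ge-\frac34$. So the coefficient of $\lambda^{-j}$ in $e^*-1$ has valuation at least $\max\{2,\frac j2-\frac34\}$. This is at least $1+\frac{j+1}{p+1}$: use the first entry for $j\le p$ and the second for $j>p$.
\end{proof}

\subsection{The theta decomposition}
We have $E_{0,\alpha,\beta}=E^{(1)}$. The rest of this section proves the following statement about the other Fourier--Jacobi coefficients.

\begin{prop}\label{prop:key}
For $M\ne0$ we have $E_{M,\alpha,\beta}=w\,U(H^nG)$ for some $G\in\RR_B$ all of whose specializations have order at most $I_g$. If $I_g\ge2$, then for suitable $M,\alpha,\beta$ they all have exact order $I_g$.
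\end{prop}

After a change of basis we may assume that $M$ is positive definite of size $s$, with $1\le s\le g-1$. Let $L=\Z^s$, with quadratic form $Q(x)={}^txMx$, bilinear form $(x,x')=2\,{}^txMx'$ and dual lattice $L^*$. Let $\Delta=L^*[1/p]/L[1/p]$, which is the prime-to-$p$ part of $L^*/L$. Diagonalize $Q$ over $\Z_{(p)}$, and let $e_1,\dots,e_s$ be the valuations of the diagonal entries. Let $s_0$ be the number of $i$ with $e_i=0$, and put $\nu=\lceil s/(p-1)\rceil$.

For a matrix $T$ with entries $l,r,M$, write $r=2Mx$ and $D=l-Q(x)$, so that $\det T=D\det M$. By \eqref{eq:inv}, $a(T)$ depends only on $D$ and on the class $\mu\in\Delta$ of $x$. We write $a(T)=w\,c(D,\mu)$. Again by \eqref{eq:inv}, $c(p^2D,p\mu)=c(D,\mu)$. For $t\in\Z$ put
$$
f_{\mu,t}=\sum_Dc(D,\mu)q^{p^tD},\qquad\Theta_\mu=\sum_{x\in L^*,\ x\mapsto\mu}\ee((x,\beta))\,q^{Q(x+\alpha)}.
$$
The first sum is over all $D\ge0$ with $D+Q(\mu)\in\Z[1/p]$ and $p^tD\in\Z_{(p)}$. Then
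\begin{equation}\label{eq:period}
Uf_{\mu,t}=f_{\mu,t-1},\qquad f_{\mu,t+2}=f_{p\mu,t}.
\end{equation}

\begin{lem}\label{lem:f}
The series $p^{1-\nu}f_{\mu,t}$ lies in $S_s$, has parity $ts+\sum e_i$, and has filtration at most $p+1$.
\end{lem}

\begin{proof}
The matrices $T$ involved have rank at least $s$, so the series is integral by Lemma \ref{lem:coeff}(i).

Consider the $M$th Fourier--Jacobi coefficient of a classical $E_k^{(s+1)}$, and let $f_\mu^{(k)}$ be its theta component at $\mu\in\Delta\subset L^*/L$. We apply the transformation law of theta series \cite[Proposition 2.1]{Shi}. It shows that, for suitable $N$ and $e$, the function $\eta^{s-2k}f_\mu^{(k)}$ transforms under $\Gamma(N)\cap\Gamma_0(p^e)$ by the character $(\frac dp)^{\sum e_i}$. The function $\lambda^{1/2}$ has character $(\frac dp)$. By the theory of the canonical subgroup, $\eta^{s-2k}f^{(k)}_\mu$ therefore lies in $\lambda^{\frac12\sum e_i}\RR[1/p]$.

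Now let $k$ run through a sequence $k_i$ as above. Then $f^{(k_i)}_\mu$ converges uniformly to the corresponding specialization of $wf_{\mu,0}$. Since $\eta^{2(p-1)}=H/\lambda$, Lemma \ref{lem:interp} gives the first two claims for $t=0$. They follow for all $t$ by \eqref{eq:period} and Lemma \ref{lem:fil}(i). Finally, \eqref{eq:period} shows that a power of $U$ fixes $f_{\mu,t}$, so Lemma \ref{lem:fil}(iii) applies.
\end{proof}

Fix $t=1+\max e_i$, and define $G$ by
\begin{equation}\label{eq:G}
H^nG=\sum_{\mu\in\Delta}U^{t-1}\big(f_{\mu,t}V^t(\Theta_\mu)\big).
\end{equation}
Applying $U$ once more selects the pairs $(D,x)$ with $D+Q(x+\alpha)\in\Z_{(p)}$. These are the pairs with $D+Q(x)\in\Z$. Hence $wU(H^nG)=E_{M,\alpha,\beta}$. Note that $G\bmod p$ does not depend on $n$.

\begin{lem}\label{lem:G}
We have $p^{1-\nu}G\in\RR_B$, and $v_h(p^{1-\nu}G)\ge-Jh$ for $0\le h\le\frac12$, where
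$$
J=\frac{p+1+s/2}{p-1}+\frac{s_0}2.
$$
\end{lem}

\begin{proof}
The module $L^*\otimes\Z_{(p)}$ has an orthogonal basis on which $Q$ has valuations $-e_i$. In these coordinates, the coefficients of $\Theta_\mu$ define a function of $x+\alpha$ that is supported on $N^{-1}\Z^s$ and periodic modulo $N\Z^s$, for suitable $N$. So $V^t(\Theta_\mu)$ is a $W$-linear combination of products $\prod_iV^{t-e_i}(\theta_i)$, with unary theta series $\theta_i$.

By the rule $U(fV(f'))=U(f)f'$, the corresponding term of \eqref{eq:G} is built as follows. Start with $f_{\mu,t}$ and apply $U$ a total of $t-1$ times. For each $i$ with $e_i\ge1$, multiply by $\theta_i$ after the first $t-e_i$ applications. At the end, multiply by $V(\theta_i)$ for each $i$ with $e_i=0$.

By Lemmas \ref{lem:fil} and \ref{lem:f}, the result lies in $p^{\nu-1}S_0$. Its parity is $ts+\sum e_i+\sum(t-e_i)$, which is even. After division by $p^{\nu-1}$, its filtration is at most $p+1+\frac12(s-s_0)+\frac p2s_0=(p-1)J$.
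\end{proof}

\subsection{The order of $G$}

\begin{lem}\label{lem:upper}
If $s\le p-1$, the poles of $G\bmod p$ at the supersingular points have order at most $I_g$.
\end{lem}

\begin{proof}
The pole orders are integers, and they are at most $J\le\frac s2+1+\frac{s+4}{2(p-1)}$. For $s\le p-5$ the integer part of the last expression is $\lfloor s/2\rfloor+1\le I_g$.

For $s\ge p-4$ we have $I_g=\frac{p-1}2$, so we must show that the orders are less than $\frac{p+1}2$. Equivalently, we must show that $\bfil(H^nG)<\frac{p^2-1}2$. We have $J<\frac{p+1}2$ if $s\le p-3$, and also if $s=p-2$ and $s_0\le p-3$. Two cases remain.

Suppose that $s=s_0=p-2$, so that $t=1$. By Lemma \ref{lem:coeff}(ii), all exponents occurring in $f_{p\mu,0}\bmod p$ are divisible by $p$. Thus $Vf_{\mu,1}=VUf_{p\mu,0}\equiv f_{p\mu,0}$. By \eqref{eq:serre}, $\bfil f_{\mu,1}\le\frac{p+1}p<2$. Hence $\bfil(H^nG)<2+\frac{p(p-2)}2\le\frac{p^2-1}2$.

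Suppose that $s=p-1$. By Lemma \ref{lem:coeff}(i) and (ii), each $f_{\mu,t}$ is constant modulo $p$, and the constant is $0$ unless $\sum e_i$ is odd. So we may assume that $\sum e_i$ is odd, whence $s_0\le p-2$.

If $s_0\le p-3$, the construction in the proof of Lemma \ref{lem:G} starts from $\bfil\le0<p+1$. The final inequality is therefore strict:
$$
\bfil(H^nG)<(p-1)J\le\frac{p^2-p+4}2\le\frac{p^2-1}2.
$$
If $s_0=p-2$, say with $e_s$ odd, then each term of \eqref{eq:G} is congruent to a constant times $U^{e_s-1}(\theta_s)\prod_{i<s}V(\theta_i)$. The first factor is a unary theta series. Since $\eta^{p-1}\equiv\lambda^{-1/2}$, the pole order is at most $\frac12+\frac{p-2}2$.
\end{proof}

\begin{lem}\label{lem:lower}
If $I_g\ge2$, there are $M,\alpha,\beta$ with $s\le p-4$ for which $G\bmod p$ has a pole of order $I_g$ at some supersingular point.
\end{lem}

\begin{proof}
We take $s\le p-4$ and $p\nmid\det2M$, so that $H^nG=\sum_\mu f_{\mu,1}V(\Theta_\mu)$. We begin with two observations.

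(a) \emph{For each $\mu$ there are $\alpha,\beta$ with $\bfil(H^nG)\ge\bfil f_{\mu,1}+\frac{ps}2$.} Let $N$ be a multiple of the order of $\Delta$. Fourier inversion in $\beta$ isolates the terms with $x$ in one coset of $NL^*$, and $\alpha$ translates this coset arbitrarily within $L\otimes\Z_{(p)}$. So the $W$-span of the series $H^nG$ contains $f_{\mu,1}V(\sum_{x\in C}q^{Q(x)})$ for every such coset $C$ and every such $N$. Let $b_1,\dots,b_s\in\Z_{(p)}^\times$ be the diagonal entries of $Q$. By Euler's series for $\eta$, the span contains $f_{\mu,1}V(\vartheta)$, where $\vartheta=\prod_i\eta(24b_i\tau)$. As $\vartheta/\eta^s\in\FF^\times$, the claim follows.

(b) \emph{If $t\in\{0,1\}$, $st$ is even and $f_{\mu,t}\not\equiv0$, then $\bfil f_{\mu,t}\ge p-1-\frac s2$.} Indeed, $f_{\mu,t}\bmod p$ is the reduction of a holomorphic form of level $N$, namely a multiple of some $f_\mu^{(k)}$ or $T_pf^{(k)}_{p\mu}$. So $\eta^sf_{\mu,t}\bmod p$ is a non-zero element of $\RR/p$ that vanishes at all cusps. It must have a supersingular pole.

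Now let $g\le p-4$, and put $s=2(I_g-1)$. Take $T$ of size $s+1$ as in Lemma \ref{lem:coeff}(iv). Choose the basis so that the lower right block $M$ has determinant prime to $p$. Then some $f_{\mu,0}=Uf_{\mu,1}$ is non-zero modulo $p$, and hence so is $f_{\mu,1}$. By (a) and (b), for some $\alpha,\beta$ we have $\bfil(H^nG)\ge p-1-\frac s2+\frac{ps}2=(p-1)I_g$.

Finally let $g\ge p-3$. Put $s=p-4$, and let $M$ be the matrix of size $s$ from Lemma \ref{lem:coeff}(iv). Put $f=f_{0,1}$. The constant term of $Uf=f_{0,0}$ is a unit, so $\bfil Uf\ge\frac p2+1$ by (b). By Lemma \ref{lem:coeff}(iii), the exponents prime to $p$ that occur in $f\bmod p$ all have the same Legendre symbol. Therefore
$$
VUf\equiv f\pm\partial^{(p-1)/2}f\pmod p.
$$
By \eqref{eq:serre} this gives $p(\frac p2+1)\le\bfil f+\frac{p^2-1}2$, that is, $\bfil f\ge p+\frac12$. By (a), for some $\alpha,\beta$ we have $\bfil(H^nG)\ge p+\frac12+\frac{p(p-4)}2=(p-1)I_g$.
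\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $g_j\in B$ be the coefficient of $\lambda^{-j}$ in an expansion of $G$, with $j>I_g$. We must show that $j\le(p+1)v(g_j)$. Valuations in $B$ are integers. So if $g_j\ne0$, Lemma \ref{lem:G} gives $v(g_j)=\nu-1+a$ with an integer $a\ge0$, and $j\le\lfloor J\rfloor+2a$. From $s_0\le s\le\nu(p-1)$ we get $J\le\frac{3+p\nu}2$.

If $\nu\ge2$, then $\lfloor J\rfloor\le(p+1)(\nu-1)$, and the claim follows. If $\nu=1$, then $J\le p-1$, and $a\ge1$ by Lemma \ref{lem:upper}; thus $j\le p-1+2a\le(p+1)a$.

The last statement follows from Lemma \ref{lem:lower}, since $G\bmod p$ does not depend on $n$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Degree one, $v(w)\ge1$}\label{ss:pf1}
Let $\kappa=(k,0)$. We show that $\rho_1(\kappa)=\rho(k)$. Put $F=V(E^{(1)}_\kappa)/H^n=e^*\EE_\kappa^{(1)}$. Since $E^{(1)}=U(H^ne^*)$, Lemmas \ref{lem:trace} and \ref{lem:e} give, for $h<\rho(k)$,
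\begin{equation}\label{eq:F}
F(x)=\frac1p\sum_a(t_a^p)^ne^*(x_a)=\frac{P_0(z)}p+O(\xi)+O(p^{1/(p+1)}).
\end{equation}
This is integral by \eqref{eq:P0}, so $\rho_1(\kappa)\ge\rho(k)$.

Suppose that $\rho_1(\kappa)>\rho(k)$. We have $\EE^{(1)}_\kappa\equiv1\pmod\varpi$. By concavity of $v_h$ and Lemma \ref{lem:e}, there is then an $\varepsilon>0$ with $v_h(F-1)\ge\varepsilon$ for all $h\le\rho(k)$.

If $\gamma(k)>0$, then $v(\xi)$ is bounded away from $0$ for $h<\rho(k)$. After decreasing $\varepsilon$, we get from \eqref{eq:F} that $v(P_0(z)/p-1)\ge\varepsilon$. This holds for all $z$ with $\gamma(k)<(p-1)v(z)<p$, since each of them arises from some point $x$. Cauchy's inequality for \eqref{eq:P0} gives $v\binom k{c(p-1)}-1+c\gamma(k)\ge\varepsilon$ for all $c$. This is impossible, because the supremum defining $\gamma(k)$ is attained.

If $\gamma(k)=0$, then $k\in\Z_p$ and $\rho(k)=\frac1{p+1}$. The first equality in \eqref{eq:F}, applied at $x$ and at $x_1$, shows that $F(x)=(t_1^p)^nF(x_1)$. Hence $v((1+z)^k-1)\ge\min\{\varepsilon,1\}$ however small $v(z)$ is. But $k\ne0$, so the power series $(1+z)^k-1$ has a unit coefficient. This is again a contradiction.

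\subsection{Arbitrary degree, $v(w)\ge1$}\label{ss:pfg}
Taking $M=0$ in Proposition \ref{prop:FJ} shows that $\rho_g(\kappa)\le\rho_1(\kappa)=\rho(k)$.

Let $\rho\le\frac1{p+1}$. For $M\ne0$, Proposition \ref{prop:key}, \eqref{eq:U} and \eqref{eq:twist} give
$$
v_\rho(E_{M,\alpha,\beta}/H^n)\ge1-\rho\,\frac{I_g+p+1}p>0.
$$
Together with Lemma \ref{lem:e}, this shows that $H^{-n}\sum_ME_{M,\alpha,\beta}\mathbf q^M$ is a unit in the ring of series whose coefficients have $v_\rho\ge0$. By Proposition \ref{prop:FJ} we conclude, for $i=0,1$, that
\begin{equation}\label{eq:reduce}
p^i\EE^{(g)}_\kappa\in M_0^{(g)}(\OO,\ge\rho)\iff v_\rho\left(\frac{V(E_{M,\alpha,\beta})}{H^n}\right)\ge-i\ \text{ for all }M,\alpha,\beta.
\end{equation}

For $M=0$ the function on the right is the $F$ of section \ref{ss:pf1}. For $M\ne0$ it is $wVU(H^nG)/H^n$, which is a unit times the function $\Phi$ of Proposition \ref{prop:pole}. Propositions \ref{prop:pole} and \ref{prop:key} now give parts (ii) and (iii) of Theorem \ref{thm:B}.

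Since $\gamma(k)\le1$ and $\frac{p-I_g}{p+1-I_g}\ge\frac{p+1}{p+3}>\frac{p-1}{p+1}$, the first statement of Theorem \ref{thm:A} follows for $v(w)\ge1$.

If $k\in\Z_p$, then Lemma \ref{lem:trace} applies for all $h<\frac1{p+1}$. It gives $v_h(F)\ge-1$ and $v_h(\Phi)\ge-I_gh>-1$. By \eqref{eq:reduce} with $i=1$, this proves the second statement of Theorem \ref{thm:A}.

\subsection{Weights with $v(w)<1$}\label{ss:boundary}
Put $\rho_0=\frac{p-1}{p(p+1)}$. By \eqref{eq:family}, the coefficient of $\lambda^{-j}$ in an expansion of $(V(E)/E)_{M,\alpha,\beta}$ is a power series $b(w)=\sum b_iw^i\in W[[w]]$. We have just shown that $v(b(w))\ge\rho_0j$ whenever $v(w)\ge1$. Hence
\begin{equation}\label{eq:gauss}
v(b_i)+i\ge\rho_0j\qquad\text{for all }i.
\end{equation}
If $v(w)<1$, it follows that $v(b_iw^i)\ge v(w)(v(b_i)+i)\ge v(w)\rho_0j$. By Proposition \ref{prop:FJ}, this completes the proof of Theorem \ref{thm:A}.

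It remains to prove the upper bound in Theorem \ref{thm:B}(i). Take $M=0$ and $j=p(p+1)$. Let $k\in W$ and $h<\rho_0$, so that $v(\xi)>\varepsilon:=\frac1{p(p-1)}$. By \eqref{eq:xi} we have $z^{p-1}=y^p(1+O(\xi))$. So \eqref{eq:F} and \eqref{eq:P0} give
$$
\EE^{(1)}_{(k,0)}(x)=1+\frac{p-1}p\sum_{c\ge1}\binom k{c(p-1)}\left(\frac{\epsilon p}{\lambda^{p+1}}\right)^{pc}+O(p^\varepsilon).
$$
Apply Cauchy's inequality and let $h\to\rho_0$. This gives $p^{1-p}b(w)\equiv-\epsilon\binom k{p-1}\pmod p$. On the other hand, $w\equiv pk\pmod{p^2}$ and \eqref{eq:gauss} give
$$
p^{1-p}b(w)\equiv\sum_{i\le p-1}b_ip^{i+1-p}k^i\pmod p.
$$
The residue field is infinite, so we may compare the coefficients of $k^{p-1}$. We find that $b_{p-1}$ is a unit.

Now let $v(w)<1$. By \eqref{eq:gauss}, the term $b_{p-1}w^{p-1}$ has smaller valuation than every other term of $b(w)$. So $v(b(w))=(p-1)v(w)$, and $\rho_g(\kappa)\le\rho_0v(w)$. This completes the proof of Theorem \ref{thm:B}.\qed

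\section{Examples and applications}\label{sec:examples}

\subsection{Two examples}
Let $p=5$ and $k=24$. Then $\gamma(k)=1$, and the rate is $\frac4{30}$ in every degree. This agrees with the computation in \cite[\S5.1]{KR}. There $V(E_{24})/E_{24}$ is expanded in powers of $\lambda^{-3}$, and the coefficient of $\lambda^{-30}$ is found to have valuation $4$.

For Coleman's weight $(1,0)$ the rate is $\frac1{p+1}$ if $I_g=1$, and $\frac{p-I_g}{p(p+1-I_g)}$ otherwise. For $p=5$ it is $\frac16$ in degree $1$ and $\frac3{20}$ in all higher degrees. For $p=7$ it is $\frac18$ in degrees $1$ and $2$, $\frac5{42}$ in degree $3$, and $\frac4{35}$ in all higher degrees.

\subsection{Formal Katz expansions}
The ring $M_0^{(g)}(\OO,\ge\rho)$ is closed by Lemma \ref{lem:crit}, and $\EE_\kappa^{(g)}\equiv1\pmod\varpi$. So $\EE_\kappa^{(g)}$ and its inverse have the same rate. Let $\sum_{i,j}b_{ij}w^j/E_{p-1}^i$ be the formal Katz expansion of $E^*_\kappa/V(E^*_\kappa)$ from \cite{AKW}. The argument for \eqref{eq:gauss} gives $v(b_{ij})\ge\frac{p-1}{p(p+1)}i-j$, which is \cite[Conjecture 1]{Adv}. The inequality \eqref{eq:gauss} is its analogue in arbitrary degree.

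\subsection{On Condition R}
Suppose that $g$ is odd and that Condition R fails for some $j$. As $B_2$ is a unit, $m=2j+1$ is at most $\min\{g,p-4\}$. Take the matrix $T$ of size $m$ constructed in the proof of Lemma \ref{lem:coeff}(iv). Then $a(T)$ is $w$ divided by a non-unit of $\Lambda$. So $E^{(g)}_{(1,0)}$, if it is defined at all, is not congruent to $1$ modulo $p$. The formal identity $E^{-1}=\prod_{i\ge0}V^i(V(E)/E)$ shows that $\EE^{(g)}_{(1,0)}$ is not congruent to $1$ either.

But a function in $M_0^{(g)}(\OO,\ge\rho)$ with $\rho>0$ is regular on $X$ modulo $\varpi$, and hence constant modulo $\varpi$. So for odd $g$, the conclusion of Theorem \ref{thm:A} holds if and only if Condition R does. Failure in one degree implies failure in all higher degrees. For a given irregular prime, this leaves the validity of Theorem \ref{thm:A} undecided in just one degree, namely $g=2j$ for the least $j$ as above.

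\end{document}
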